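\documentclass[12pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\smallskip}

\title{\textbf{\Large EXACT CONDITIONS FOR\\ TECHNOLOGY SPEED LIMITS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a speed limit on a privately learning firm is robust, time-consistent, and unique. It is robust for every technology exactly when the firm's sensitivity to gains, relative to losses, meets an explicit threshold set by the two discount factors. A limit recomputed at each date is time-consistent on every compact technology space, provided public news never proves the technology safe. This proviso is necessary when the first cap binds. Absent ties and conclusive news, uniqueness holds for every technology exactly when the technology space has no strictly increasing infinite sequence. These results extend the first theorem of \citet{ks26}, and correct and extend the second.
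\end{abstract}

A regulator who caps the pace of a risky technology leaves the firm free to go slower. \citet{ks26}, henceforth KS, show that this freedom cannot hurt if the firm's payoff is a convex transformation of society's and the two discount alike. An adaptive speed limit then has the best possible worst-case guarantee. Their second theorem asserts that, with finitely many technology levels, it is the only time-consistent mechanism with that guarantee. We ask how far each conclusion reaches.

Robustness requires neither convexity, two states, a finite horizon, nor equal patience (Theorem~\ref{thm:robust}). Suppose the horizon is infinite, society discounts by $\beta$, and the firm discounts by $\delta$. Then the firm's least sensitivity to gains must be at least $\max\{1,(1-\beta)/(1-\delta)\}$ times its greatest sensitivity to losses, and this is enough.

Our main result establishes time-consistency without the finiteness assumption (Theorem~\ref{thm:tc}). It needs a condition on public news, since the second theorem of KS is false as stated: with two levels and one date there may be no time-consistent robust mechanism at all (Example~\ref{ex:none}). Uniqueness does not extend in the same way. We identify the technology spaces on which it holds (Theorem~\ref{thm:unique}), and intervals are not among them.

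\textbf{Related literature.} The model comes from KS. So do the bound on what any mechanism can guarantee, the comparison of payoffs through the slope of the transformation at zero, and the plan of proving uniqueness by backward induction and ironing. The recomputed limit appears in their appendix for finite spaces. \citet{ks24} study the one-date problem, allowing a continuum of levels, and give dominance and time-consistency results under assumptions that exclude conclusive news of either kind. We allow many dates and conclusive bad news. Lemma~\ref{lem:rare} develops their device of a rare private signal, and Lemma~\ref{lem:R}(ii) is a many-date counterpart of their dominance result.

Our treatment of discounting uses summation by parts as in \citet{qs09,qs13}. We also use the lattice methods of \citet{topkis} and the envelope argument of \citet{ms02}.\footnote{On delegation under unknown preferences, see \citet{frankel} and \citet{agh}. On choosing among worst-case optimal policies, see \citet{dp22} and \citet{kamb}. On liability versus direct regulation, see \citet{shavell}.}

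\section{Model}

\paragraph{Payoffs} Technology levels form a compact set $\cL\subset\mathbb R_+$ with least element $0$ and greatest element $\bar l>0$. Dates are $t=1,\dots,T$, with $T\le\infty$. A nondecreasing sequence of levels $x=(x_t)$ gives the principal and the agent
\[
V(x)=\sum_t\beta^{t-1}v(\theta,x_t)\qquad\text{and}\qquad U(x)=\sum_t\delta^{t-1}u(\theta,x_t).
\]
Here $\beta,\delta\in(0,1)$, and $u,v$ are bounded, measurable in the state $\theta$, and continuous in the level. In the \emph{binary model}, $\theta\in\{0,1\}$, $v(\theta,0)=0$, $v(1,\cdot)$ is strictly increasing, and $v(0,\cdot)$ is strictly decreasing. Let $\UU$ consist of all $u=g\circ v$ with $g$ convex, strictly increasing, and $g(0)=0$. KS study the binary model with $T<\infty$, $\delta=\beta$ and $u\in\UU$.

\paragraph{Learning} A \emph{field} is a family of $\sigma$-algebras indexed by $(l,t)$, increasing in both indices and right-continuous in $l$. The principal's information is a field $\cG$, which generates the $\sigma$-algebra on a space of \emph{public records} $s$. Let $P$ be the law of $(\theta,s)$. A \emph{learning process} $\cF$ is any probability space carrying $(\theta,s)$ with law $P$, together with a field that contains $\cG$.

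A \emph{stopping level} for date $t$ is a random level $\sigma$ with $\{\sigma\le l\}\in\cF_{l,t}$ for all $l$. A \emph{path} is a nondecreasing sequence $x$ in which $x_t$ is a stopping level for date $t$. It is \emph{public} if this holds with $\cG$ in place of $\cF$. By right-continuity, paths are closed under countable suprema and infima.

\paragraph{Mechanisms} A mechanism specifies the agent's total discounted payment $\Gamma(x,s)\in\mathbb R\cup\{+\infty\}$, using only the public information generated along $x$. We require that $\Gamma$ be jointly measurable, lower semicontinuous in $x$, and bounded below by an integrable function of $s$, and that some public path have an integrable payment. We often suppress $s$.

\paragraph{Agent's problem} The agent's value and the principal's payoff are
\begin{align*}
W_\Gamma(\cF,u)&=\sup_x\Ex[U(x)-\Gamma(x)],\\
\Pi_\Gamma(\cF,u)&=\lim_{\varepsilon\downarrow0}\ \inf\{\Ex V(x): x\text{ is $\varepsilon$-optimal for the agent}\}.
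\end{align*}
Thus ties are broken against the principal.\footnote{KS impose slightly different regularity conditions and select the largest optimal path, which need not exist under path-dependent transfers. For speed limits in their setting the two selections give the same payoff (Lemma~\ref{lem:R}). For any mechanism, Lemma~\ref{lem:env} implies that the selection matters at only countably many points of each line $\lambda\mapsto u+\lambda v$.}

\paragraph{Robustness} The \emph{direct control problem} is to maximize $\Ex V(x)$ over public paths. It has a largest solution (Lemma~\ref{lem:lattice}), with value $V^*$. No mechanism yields more than $V^*$ when $\cF=\cG$. The \emph{mandate}, which forbids every path but this solution, always yields $V^*$. Hence $V^*$ is the best guarantee. A mechanism is \emph{learning-robust} for $u$ if $\Pi_\Gamma(\cF,u)\ge V^*$ for all $\cF$. It is \emph{dually robust} if this holds for every preference under consideration.

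\section{Robust Speed Limits}

\begin{definition}[Speed limit]
The speed limit induced by a public path $z$ charges $0$ if $x\le z$ and $+\infty$ otherwise. The \emph{committed limit} is the one induced by the largest solution of the direct control problem.
\end{definition}

Let $a_n(\beta)=\sum_{t=1}^n\beta^{t-1}$, and measure the agent's excess patience by
\[
\rho=\max\Big\{1,\ \frac{a_T(\delta)}{a_T(\beta)}\Big\}.
\]
For increasing $g$, let $g_+$ be the infimum of its chord slopes on $[0,\infty)$, and let $g_-$ be the supremum of its chord slopes on $(-\infty,0]$.

\begin{theorem}\label{thm:robust}
Let $T\le\infty$.
\begin{itemize}
\item[(i)] For any state space, suppose there is $\kappa>0$ such that $u-\kappa v$ and $u-(\kappa/\rho)v$ are nondecreasing in the level in every state. Then the speed limit induced by any public path $z$ yields at least $\Ex V(z)$ under every learning process. In particular, the committed limit is learning-robust, and is dually robust over all such pairs $(u,\delta)$.
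\item[(ii)] Let $g$ be continuous and strictly increasing, with $g(0)=0$. The committed limit is learning-robust for $u=g\circ v$ in every binary model with the given $T,\beta,\delta$ if and only if
\[
g_+\ \ge\ \rho\, g_-.
\]
\end{itemize}
\end{theorem}

Theorem 1 of KS is the case $\delta=\beta$ with $g$ convex, where $g_+$ and $g_-$ are the one-sided derivatives at zero. All proofs are in Appendix~\ref{app}. The idea here is to use the faster paths that the agent declined. She could have jumped to the limit at any date and followed it thereafter, and these deviations discipline an impatient agent. She could also have followed the limit up to any date and then paused. These discipline a patient agent, up to the factor $\rho$ by which she overweights a permanent loss against a gain that lasts one date.

\section{Time-Consistency}

From now on we work in the setting of KS: the binary model, $T<\infty$, $\delta=\beta$ and $u\in\UU$.

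A \emph{history} $h=(x_1,\dots,x_{t-1},\sigma)$ is a public path stopped at level $\sigma$ during date $t$. Continuation paths satisfy $x_t\ge\sigma$, and payoffs at $h$ are summed from date $t$. A \emph{policy} assigns a mechanism $\Gamma_h$ on continuation paths to each history. These mechanisms must fit together. If $h'$ extends $h$, then almost surely, on paths through $h'$, $\Gamma_h$ equals $\Gamma_{h'}$ plus a sunk payment that depends only on $s$ and may be $+\infty$.

Say that $\Gamma$ \emph{weakly dominates} $\Gamma'$ if $\Pi_\Gamma\ge\Pi_{\Gamma'}$ for all $(\cF,u)$. It \emph{dominates} $\Gamma'$ if the inequality is also strict for some $(\cF,u)$.

\begin{definition}[Time-consistency]\label{def:tc}
A policy is time-consistent if, at every history $h$, the mechanism $\Gamma_h$ is (a) undominated and (b) dually robust for the continuation problem.
\end{definition}

KS require (a) at every history and robustness only at the outset.\footnote{They compare payoffs conditional on the public information at $h$. A conditional improvement is also an improvement in our sense, and the improvements we construct hold conditionally.} Condition (b) says that the principal still cares about her worst case when she reconsiders. It strengthens our existence result, and Example~\ref{ex:def} shows that uniqueness needs it.

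The committed limit can violate (b). If the agent falls behind and bad news arrives, it still permits levels that the principal accepted only because she expected them to be sunk. So we recompute the cap. Let $c_t(l)$ be the date-$t$ level of the largest solution to the direct control problem restarted at level $l$ on date $t$. Lemma~\ref{lem:caps} constructs a version defined for all $l$ at once.

\begin{definition}[Rolling limit]
At a history with date $t$ and level $\sigma$, the \emph{rolling limit} $R_h$ charges $0$ if $x_t\le c_t(\sigma)$ and $x_j\le c_j(x_{j-1})$ for all $j>t$. It charges $+\infty$ otherwise.
\end{definition}

Let $\pi(s)=P(\theta=0\mid s)$. The event $\pi=0$ is \emph{conclusive good news}, and the event $\pi=1$ is \emph{conclusive bad news}.

\begin{theorem}\label{thm:tc}
Let $\cL$ be any compact technology space. If $\pi>0$ almost surely, the rolling limit is time-consistent. If $c_1(0)<\bar l$ almost surely, this condition is also necessary.
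\end{theorem}

The difficulty is (a). No rival beats the limit when $\cF=\cG$, but a rival might match it there and do better elsewhere. We rule this out by studying the agent's value. The principal's payoff is the derivative of that value in the direction $v$. So if a rival weakly dominates the limit, the agent's gain from switching to it rises as her preferences move toward the principal's. We show that this gain is at least zero for an agent who ignores losses. It is at most zero for one whose losses are so heavy that she never moves. Suitable learning processes place every other agent between these two. The gain is then identically zero, and so is its derivative.

Conclusive good news breaks the argument, because it lets the principal safely exempt a firm that is sure to be vindicated. It can even rule out every time-consistent policy.

\begin{example}[Nonexistence]\label{ex:none}
Let $T=1$, $\cL=\{0,1\}$, $v(\theta,1)=2\theta-1$ and $P(\theta=1)\in(\frac12,1)$. The principal learns nothing at level $0$ and learns $\theta$ at level $1$. Both speed limits are laissez-faire. An agent who puts probability $\mu$ on $\theta=1$ has gross gain $\mu B-(1-\mu)\lambda$ from deploying, where $B=g(1)\ge\lambda=-g(-1)>0$. For $0<\mu<\frac12$ this gain takes every real value as $u$ varies.

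A dually robust mechanism induces deployment when $\cF=\cG$, so its payments at level $1$ are finite. If it forbids level $0$, laissez-faire dominates it. Otherwise, add a bonus of $2\theta-1$ for deploying. This adds $2\mu-1$ to the agent's net gain, so it changes her decision only in the direction the principal prefers. It does change the decision for some $u$ and $\mu<\frac12$. Hence every dually robust mechanism is dominated, contrary to Theorem 2 of KS. The argument also applies under their tie-breaking rule.
\end{example}

\section{Uniqueness}

Say there are \emph{no ties} if the direct control problem has an almost surely unique solution from every deterministic level and date.

\begin{theorem}\label{thm:unique}\leavevmode
\begin{itemize}
\item[(i)] Suppose $\cL$ contains no strictly increasing infinite sequence. If $0<\pi<1$ almost surely and there are no ties, the rolling limit is the only time-consistent policy. Precisely, every time-consistent policy satisfies $\Gamma_h(x,s)=R_h(x,s)+\gamma_h(s)$ almost surely at every deterministic history, for some finite $\gamma_h$.
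\item[(ii)] Suppose $\cL$ contains a strictly increasing infinite sequence. Then there is a binary model on $\cL$ with $T=1$, $0<\pi<1$ and no ties that has a second time-consistent policy, with different payoffs.
\end{itemize}
\end{theorem}

Part (i) covers all finite spaces, and part (ii) covers all intervals. The second policy is a linear tax that is waived once the agent reaches the limit $m$ of the sequence. The waiver encourages a pessimistic agent to continue, so the principal would like to reduce it. But doing so raises the expected cost of short experiments below $m$, some of which the tax already deters. If there were a last level below $m$, she could reduce the waiver from there at no cost. Here there is no such level.

The other hypotheses are also needed. In the next examples $\cL=\{0,1\}$, $v(\theta,1)=2\theta-1$, and the principal starts with no information.

\begin{example}[Conclusive bad news]
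Let $T=1$ and $P(\theta=1)\in(\frac12,1)$. Deployment causes a public breakdown with probability $\frac12$ if $\theta=0$, and never if $\theta=1$. Charge a deploying agent $1$ after a breakdown and $-1$ otherwise. If she expects a breakdown with probability $n\le1-\mu$, her expected tax is $2n-1$. She deploys whenever $\mu>\frac12$, so the mechanism is dually robust.

By Lemma~\ref{lem:rare}, a weakly dominating mechanism does as well at each belief separately. Its expected net tax is affine in $n$. Beliefs with $0<\mu<\frac12$ force it to be at least $2n-1$ for $n<1$. Beliefs with $\mu>\frac12$ force it to be at most $0$ for $n<\frac12$. It therefore equals $2n-1$, and our mechanism is a second time-consistent policy.
\end{example}

\begin{example}[Ties]
Let $T=1$ and $P(\theta=1)=\frac12$, with no public news. Under any tax $\tau\ge0$ on deployment the agent follows a cutoff rule in $\mu$, which yields at least $V^*=0$. A higher tax does worse against an agent who knows $\theta$ and has $B$ between the two taxes. A lower tax does worse against an agent with belief $\frac14$ or $1$ and large $B$, whose gross gain at $\frac14$ lies between the two taxes. So every finite $\tau\ge0$ is time-consistent.
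\end{example}

\begin{example}[Dropping condition (b)]\label{ex:def}
Let $T=2$ and $P(\theta=1)=0.8$. At date $2$ a public signal moves the belief to $0.4$ or $0.9$. The committed limit is laissez-faire. The rolling limit bans late deployment after the low signal. Both are dually robust, and the rolling limit satisfies (a) by Theorem~\ref{thm:tc}.

Laissez-faire satisfies (a) too. It is first-best for every $\cF$ when $u=\eta v$, so a weakly dominating mechanism must be as well. Let $\eta\downarrow0$. An agent who knows $(\theta,s)$ shows that the lowest and highest continuations both minimize the payment for each $s$. An agent who knows $s$, starts very pessimistic and learns $\theta$ at date $2$ shows the same for $(0,1)$. Payments are therefore flat. Thus uniqueness fails under the definition of KS even without ties or conclusive news.
\end{example}

\section{Discussion}

The three properties of speed limits rest on different parts of the model. Robustness depends on preferences, and survives any amount of impatience on the part of the firm. Time-consistency depends on what the public record can prove. Evidence that can only convict a technology gives no way to dominate the limit, while evidence that can acquit it does. Uniqueness depends on the order structure of the technology space. A finite grid can therefore suggest a sharper prescription than the continuous model supports.

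We have not classified all time-consistent policies on an interval. We have also left open time-consistency under unequal discounting, since the deviations behind Theorem~\ref{thm:robust} need not be available under the rolling limit.

\appendix
\section{Proofs}\label{app}

Both $U$ and $V$ are \emph{modular}: for instance, $V(x\vee y)+V(x\wedge y)=V(x)+V(y)$.

\begin{lemma}[Largest maximizers]\label{lem:lattice}
Let $Q$ be a finite measure, and consider maximizing $\int V\,dQ$ or $\int U\,dQ$ over a nonempty set of paths closed under countable suprema and infima. There is an almost everywhere largest maximizer. Every maximizing sequence has a subsequence whose upper and lower limits are both maximizers.
\end{lemma}

\begin{proof}
Let $d(x)\ge0$ be the shortfall of $x$ from the supremum. By modularity, $d(x\vee y)$ and $d(x\wedge y)$ are at most $d(x)+d(y)$. Pass to a subsequence with $\sum_n d(x^n)<\infty$. Bounded convergence gives $d(\sup_{k\ge n}x^k)\le\sum_{k\ge n}d(x^k)$, and then $d(\limsup x^n)=0$. The lower limit is symmetric. Maximizers are closed under countable suprema, so one of them maximizes $\int\sum_t2^{-t}x_t\,dQ$ among them. That one is the largest.
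\end{proof}

\subsection*{Proof of Theorem~\ref{thm:robust}}

For part (i), let $x\le z$ be $\varepsilon$-optimal and put $\gamma_t=(\beta/\delta)^{t-1}$. We suppress $\theta$.

\step{Step 1: The case $\delta\le\beta$.}
Let $D_t=\delta^{t-1}\Ex[u(z_t)-u(x_t)]$. The agent may follow $x$ before date $j$ and $z$ from then on. Hence $\sum_{t\ge j}D_t\le\min\{\varepsilon,C\delta^j\}$ for a constant $C$. Set $\gamma_0=0$. Since $u-\kappa v$ is nondecreasing in the level and $\gamma_t$ is nondecreasing in $t$,
\[
\kappa\,\Ex[V(z)-V(x)]\le\sum_t\gamma_tD_t\le\sum_j(\gamma_j-\gamma_{j-1})\min\{\varepsilon,C\delta^j\}.
\]
The right side vanishes as $\varepsilon\downarrow0$, by dominated convergence.

\step{Step 2: The case $\delta>\beta$.}
We group levels by the date at which $z$ first permits them. Set $z_0=0$, and for $t\ge j$ let $w_{j,t}=(x_t\vee z_{j-1})\wedge z_j$. For any function $f$ and any date $k$,
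\begin{equation}\label{eq:blocks}
f(x_t\vee z_{t\wedge k})-f(x_t)=\sum_{j\le t\wedge k}[f(z_j)-f(w_{j,t})].
\end{equation}
Let $B_j=\Ex\sum_{t\ge j}\delta^{t-1}[u(z_j)-u(w_{j,t})]$. The path $(x_t\vee z_{t\wedge k})_t$ is permitted, so $\sum_{j\le k}B_j\le\varepsilon$ for all $k$.

Fix dates $j\le n$. Write $\Delta_if$ for the $i$th increment of $f$ along the chain $w_{j,j}\le\dots\le w_{j,n}\le z_j$. The ratio $a_i(\delta)/a_i(\beta)$ increases in $i$, so $\kappa_i=\kappa\, a_i(\beta)/a_i(\delta)$ lies in $[\kappa/\rho,\kappa]$. Thus $u-\kappa_iv$ is nondecreasing, and
\begin{align*}
\kappa\sum_{t=j}^n\beta^{t-1}[v(z_j)-v(w_{j,t})]&=\beta^{j-1}\sum_i\kappa\, a_i(\beta)\Delta_iv\\
&\le\beta^{j-1}\sum_ia_i(\delta)\Delta_iu=\gamma_j\sum_{t=j}^n\delta^{t-1}[u(z_j)-u(w_{j,t})].
\end{align*}
Let $n\to T$, take expectations and sum over $j$. By \eqref{eq:blocks}, $\kappa\,\Ex[V(z)-V(x)]\le\sum_j\gamma_jB_j$. The positive weights $\gamma_j$ decrease from $1$, so summation by parts bounds this by $\varepsilon$. This proves (i).

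\step{Step 3: Sharpness.}
If $g_+\ge\rho g_-$, then (i) applies with $\kappa=g_+$.

Suppose $g_+<\rho g_-$. By continuity there are $0<p<p'$ and $0<q<q'$ such that the chord slopes $m_+$ on $[p,p']$ and $m_-$ on $[-q',-q]$ satisfy $m_+<\rho m_-$. Let $\cL=\{0,1,2\}$, $v(1,\cdot)=(0,p,p')$ and $v(0,\cdot)=(0,-q,-q')$, with no public news. Put $n=T$ if $\rho>1$, and $n=1$ otherwise. Choose $\mu\in(0,1)$ with
\[
a_n(\beta)<\frac{\mu(p'-p)}{(1-\mu)(q'-q)}<a_n(\delta)\frac{m_-}{m_+}.
\]
On reaching level $1$, the agent learns that $\theta=1$ with probability $1-\varepsilon$. Otherwise her belief becomes $\mu$. If $\rho>1$, she also learns $\theta$ at date $2$. For small $\varepsilon$, direct control chooses level $2$ at once, and the agent reaches level $1$ at date $1$.

Consider her choice at belief $\mu$. If $\rho=1$, the right inequality makes her stay at level $1$ forever. If $\rho>1$, advancing at once instead of waiting gains her $\mu m_+(p'-p)$ and costs her $(1-\mu)a_T(\delta)m_-(q'-q)$, so she waits. In both cases the left inequality says that the principal strictly prefers advancing at once. Her payoff is therefore below $V^*$. \qed

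\subsection*{Proof of Theorem~\ref{thm:tc}}

\step{Step 1: Preliminaries.}
This step makes no assumption on $\pi$. Let $z^{t,\sigma}$ be the largest solution to the direct control problem from the public stopping level $\sigma$ at date $t$.

\begin{lemma}[Caps]\label{lem:caps}
There are jointly measurable levels $c_t(l,s)\ge l$, nondecreasing and right-continuous in $l$, with the following properties for all public stopping levels $\sigma,\sigma'$ for date $t$.
\begin{itemize}
\item[(i)] $c_t(\sigma)$ is a public stopping level. Almost surely, $z=z^{t,\sigma}$ satisfies $z_t=c_t(\sigma)$ and $z_j=c_j(z_{j-1})$ for $j>t$.
\item[(ii)] $c_t(\sigma')=c_t(\sigma)$ almost surely on $\{\sigma\le\sigma'\le c_t(\sigma)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $z=z^{t,\sigma}$ and $z'=z^{t,\sigma'}$. We record three facts, each holding almost surely.

First, $\sigma\le\sigma'$ implies $z\le z'$. Indeed, $\Ex[V(z\vee z')-V(z')]=\Ex[V(z)-V(z\wedge z')]\ge0$, so $z\vee z'$ is optimal from $\sigma'$.

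Second, $z=z'$ on $\{\sigma=\sigma'\}$. Exchanging the two paths on this event preserves feasibility and the sum of their values. Both new paths are therefore optimal, and maximality gives the claim.

Third, $\sigma_n\downarrow\sigma$ implies $z^{t,\sigma_n}\downarrow z$. The limit is at least $z$. It is optimal from $\sigma$ because $\Ex V(z^{t,\sigma_n})\ge\Ex V(z\vee\sigma_n)\to\Ex V(z)$.

Let $\mathcal D$ be a countable dense subset of $\cL$ containing every level that is isolated on the right, including $\bar l$. Let $\mathcal D(l)$ consist of the $d\in\mathcal D$ with $d>l$, together with $l$ if it is isolated on the right. Define
\[
c_t(l)=\inf_{d\in\mathcal D(l)}z^{t,d}_t.
\]
This has the stated regularity. Also, $c_t(\sigma)$ is the infimum over $d$ of the stopping levels that equal $z^{t,d}_t$ on $\{d\in\mathcal D(\sigma)\}$ and $\bar l$ elsewhere. So it is a stopping level.

Take finite sets $\mathcal D_n\uparrow\mathcal D$ containing $\bar l$. The stopping levels $\sigma_n=\min(\mathcal D_n\cap\mathcal D(\sigma))$ decrease to $\sigma$, so the three facts give $z_t=c_t(\sigma)$. The tail of $z$ is the largest solution from $z_t$ at date $t+1$, which proves (i).

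If $\sigma\le\sigma'\le z_t$ everywhere, then $z$ is feasible from $\sigma'$ and $z'$ is feasible from $\sigma$, so $z=z'$. For (ii), apply this to $(\sigma'\vee\sigma)\wedge c_t(\sigma)$ and use the second fact.
\end{proof}

Each $c_t$ is upper semicontinuous, so $R_h$ is lower semicontinuous. By (ii), the mechanisms $R_h$ form a policy.

Fix a history with date $t$ and level $\sigma$. Write $R=R_h$ and $z=z^{t,\sigma}$, and let $o$ be the path that stays at $\sigma$. The paths permitted by $R$ include $o$ and $z$ and lie between them. They are closed under countable suprema and infima, because the caps are monotone and right-continuous. Since $c_j(l)\ge l$, they are also closed under truncation $x\mapsto x\wedge(d\vee\sigma)$ at any level $d$. For $u=g\circ v\in\UU$, convexity gives
\begin{equation}\label{eq:key}
U(y)-U(x)\ge g_+\,[V(y)-V(x)]\qquad\text{whenever }x\le y.
\end{equation}

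We will need to vary the prior. A \emph{scenario} is defined like a learning process, except that its measure $Q$ is only required to give $(\theta,s)$ a law $\hat Q\le KP$ for some constant $K$. Values and payoffs are then integrals against $Q$. Call $\Gamma$ \emph{safe} if $\Pi_\Gamma\ge\int V(z)\,dQ$ in every scenario and for every $u\in\UU$.

\begin{lemma}[Envelope]\label{lem:env}
In any scenario, $f(\lambda)=W_\Gamma(u+\lambda v)$ is convex, with left derivative $\Pi_\Gamma(u+\lambda v)$.
\end{lemma}

\begin{proof}
The function $f$ is a finite supremum value of affine functions, hence convex. It suffices to find its left derivative at $0$. Let $\lambda<0$. Testing $f(\lambda)$ on nearly optimal paths for $u$ gives $(f(\lambda)-f(0))/\lambda\le\Pi_\Gamma(u)$. A $\lambda^2$-optimal path $x$ for $u+\lambda v$ is $O(|\lambda|)$-optimal for $u$, and it satisfies $(f(\lambda)-f(0))/\lambda\ge\int V(x)\,dQ+\lambda$. Let $\lambda\uparrow0$.
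\end{proof}

\begin{lemma}[Payoffs under the limit]\label{lem:R}
Fix a scenario and $u\in\UU$. Let $x^*$ be the largest optimal path under $R$.
\begin{itemize}
\item[(i)] $\Pi_R=\int V(x^*)\,dQ$, and $R$ is safe. The same holds for the committed limit.
\item[(ii)] If the mechanism $\Gamma$ equals $R+w$, where $w\ge0$ is nonincreasing in the path, then $\Pi_\Gamma\le\Pi_R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x^n$ be a maximizing sequence. By Lemma~\ref{lem:lattice}, $x^n\vee x^*\to x^*$ along a subsequence. The sequence $x^n\wedge x^*$ is also maximizing, so \eqref{eq:key} gives $\liminf\int V(x^n\wedge x^*)\ge\int V(x^*)$. By modularity, $\liminf\int V(x^n)\ge\int V(x^*)$ along the subsequence. This gives the formula. Safety follows from \eqref{eq:key}, since $x^*\le z$ and $z$ is permitted.

(ii) Let $y$ be $\varepsilon$-optimal under $\Gamma$. The path $y\vee x^*$ pays no more than $y$, and
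\[
\textstyle\int[U(y\vee x^*)-U(y)]\,dQ=\int[U(x^*)-U(y\wedge x^*)]\,dQ\ge0.
\]
So $y\vee x^*$ is $\varepsilon$-optimal too. By \eqref{eq:key} and the optimality of $x^*$, it gives the principal at most $\int V(x^*)\,dQ$.
\end{proof}

Let $M$ bound $|V(x)-V(y)|$.

\begin{lemma}[Rare messages]\label{lem:rare}
Suppose $\Gamma$ weakly dominates a safe mechanism $\Gamma'$. Then, in every scenario and for every $u\in\UU$,
\[
\Pi_\Gamma\ge\Pi_{\Gamma'}-M\,Q(\theta=1).
\]
If $z$ is the only solution to the direct control problem, then $\Pi_\Gamma\ge\Pi_{\Gamma'}$.
\end{lemma}

\begin{proof}
For $\varepsilon\le1/K$, form a learning process from two disjoint pieces, and tell the agent at the outset which piece she is in. The first is the scenario, with measure $\varepsilon Q$. The second has measure $P-\varepsilon\hat Q$ and field $\cG$. Values add across the pieces, and by Lemma~\ref{lem:env} so do payoffs.

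On the second piece all paths are public, and $\Gamma'$ yields at least the payoff of $z$. Dominance therefore implies that, in the scenario,
\[
\Pi_{\Gamma'}-\Pi_\Gamma\le\sup_{y\text{ public}}\Big\{\int[V(z)-V(y)]\,d\hat Q-\frac1\varepsilon\int[V(z)-V(y)]\,dP\Big\}.
\]
Let $y^\varepsilon$ come within $\varepsilon$ of the supremum. The supremum and the second integral are both nonnegative, so that integral is $O(\varepsilon)$ at $y^\varepsilon$. By Lemma~\ref{lem:lattice}, $\limsup y^\varepsilon\le z$ along a sequence $\varepsilon\downarrow0$. Since $V$ is decreasing in state $0$, Fatou's lemma bounds the upper limit of the first integral by $M\,Q(\theta=1)$. If $z$ is the only solution, then $y^\varepsilon\to z$ and the first integral vanishes in the limit.
\end{proof}

Lemma~\ref{lem:R} gives condition (b) of Definition~\ref{def:tc}. For (a), assume $\pi>0$ and let $\Gamma$ weakly dominate $R$. We show that $\Pi_\Gamma=\Pi_R$.

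\step{Step 2: Staying put is cheapest.}
Take any scenario with measure $Q$. Form another by using the measure $\pi(s)Q$, resetting $\theta$ to $0$, and disclosing everything at the outset. For $u=\eta v$ with $\eta>0$, the limit $R$ yields the payoff of $o$. By Lemma~\ref{lem:rare}, $\Gamma$ yields at least as much.

Every other path is strictly worse for the principal. So, along a subsequence, the agent's nearly optimal paths under $\Gamma$ converge to $o$ almost everywhere. Lower semicontinuity and Fatou's lemma make $o$ optimal. The agent has full information, so for every random continuation $x$,
\[
\eta V(o)-\Gamma(o)\ge\eta V(x)-\Gamma(x)\qquad Q\text{-almost everywhere}.
\]
Letting $\eta\downarrow0$ gives $\Gamma(x)\ge\Gamma(o)$. In particular $\Gamma(o)$ is an integrable function of $s$. Subtracting it changes no incentives, so we may assume
\[
\Gamma\ge0=\Gamma(o).
\]
For a learning process, write $\Delta(u)=W_\Gamma(u)-W_R(u)$. This is continuous in $u$ in the supremum norm, and $\Delta(0)=0$. By Lemma~\ref{lem:env}, $\Delta(u+\lambda v)$ is nondecreasing in $\lambda$ as long as $u+\lambda v\in\UU$.

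\step{Step 3: The agent never gains from $\Gamma$.}
Fix a learning process $(\Omega,\mathbb P,\cF)$, a preference $u\in\UU$, and $\alpha,\eta\in(0,\frac12)$. Build a scenario on $\Omega\times\{0,1\}$ whose state is the second coordinate. Its field is $\cF$, which sees only the first coordinate. With $\theta$ denoting the original state, the two copies of $\Omega$ carry the measures
\[
Q_0=\big(1_{\{\theta=0\}}+\alpha\,\pi(s)1_{\{\theta=1\}}\big)\mathbb P,\qquad Q_1=\eta\,1_{\{\theta=1\}}\mathbb P.
\]
Then $\hat Q\le2P$, and $Q_0$ is equivalent to $\mathbb P$ because $\pi>0$.

Let $u^\eta\in\UU$ equal $u$ in state $0$ and $u/\eta$ in state $1$. Write $U_i,V_i$ for the original path payoffs in state $i$. In the scenario, an agent with preference $u^\eta+\lambda v$ has gross payoff
\[
J_\lambda(x)=\int[U_0(x)+\lambda V_0(x)]\,dQ_0+\Ex[U_1(x)+\lambda\eta V_1(x);\,\theta=1].
\]
Let $f(\lambda)$ be her value under $\Gamma$ minus her value under $R$.

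We have $J_0=\Ex U+O(\alpha)$ uniformly, $Q_0+Q_1\le\mathbb P$, and $\Gamma\ge0$. Hence $f(0)\ge\Delta(u)-C\alpha$, where $C$ depends only on $u$. Lemmas~\ref{lem:env} and~\ref{lem:rare} give $f(0)\le f(\lambda)+M\eta\lambda$. Finally, $f(\lambda)\le\sup_x[J_\lambda(x)-J_\lambda(o)]$, since $\Gamma\ge0$ and $R$ permits $o$. Combine these and let $\eta\downarrow0$:
\[
\Delta(u)\le C\alpha+\sup_x\Big\{\Ex[U_1(x)-U_1(o);\,\theta=1]-\lambda\int[V_0(o)-V_0(x)]\,dQ_0\Big\}.
\]
As $\lambda\to\infty$, paths that make the bracket nonnegative converge to $o$ in $Q_0$-measure, and hence in $\mathbb P$-probability. So the supremum tends to $0$. Letting $\alpha\downarrow0$ gives $\Delta(u)\le0$.

\step{Step 4: Following the limit is free.}
Let $P_0$ be the restriction of $P$ to $\{\theta=0\}$. Consider the learning process that announces the bad state at the outset with conditional probability $\varepsilon$, and otherwise gives only $\cG$. We have $\Delta(v)\ge\Delta(0)=0$. After the announcement both mechanisms give the agent the value of $o$. So $\Gamma$ gives her at least as much as $R$ on the remaining piece, whose measure is $P-\varepsilon P_0$. Since $R$ permits $z$, there is a public path $y^\varepsilon$ with
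\[
\int[V(z)-V(y^\varepsilon)]\,dP+(1-\varepsilon)\int\Gamma(y^\varepsilon)\,dP\le\varepsilon\int[V(z)-V(y^\varepsilon)]\,dP_0+\varepsilon^2.
\]
Both terms on the left are nonnegative, so both tend to $0$, and the integral on the right is at least $-\varepsilon$.

By Lemma~\ref{lem:lattice}, $y^\varepsilon\vee z\to z$ along a sequence. Modularity then gives
\[
\liminf\int[V(z)-V(y^\varepsilon\wedge z)]\,dP_0\ge0.
\]
Since $V$ is strictly decreasing in state $0$, it follows that $y^\varepsilon\wedge z\to z$ in $P_0$-measure. These paths depend only on $s$, and $\pi>0$. Hence $y^\varepsilon\to z$ in $P$-probability. Lower semicontinuity and Fatou's lemma give $\Gamma(z)=0$ almost surely.

\step{Step 5: The agent never loses from $\Gamma$.}
First suppose that $g$ is linear on losses, with slope $\kappa$. Then $u^\circ=u-\kappa v$ is nondecreasing in both states, so $z$ is optimal for $u^\circ$ under $R$. Step 4 gives $\Delta(u^\circ)\ge0$. Since $u^\circ+\lambda v\in\UU$ for all $\lambda>0$, we obtain $\Delta(u)\ge0$ for every learning process.

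For general $g$, we reproduce its curvature on losses with extra private information. Take levels $0<d_1<\dots<d_k=\bar l$, and interpolate $g$ linearly between $0$ and the points $v(0,d_j)$. Such interpolations approximate $u$ uniformly. By convexity, we may therefore assume
\[
u(0,l)=\kappa\sum_{j=1}^kp_j\,v(0,l\wedge d_j),
\]
where $0<\kappa\le g_+$, the $p_j$ are probabilities, and $p_k>0$. Let $u'\in\UU$ equal $\kappa v$ in state $0$ and $u$ in state $1$.

Given $\cF$, adjoin an index $j$. In state $0$ it is drawn independently with probabilities $p_j$. In state $1$ it equals $k$. On reaching level $d_j$, the agent learns whether the index is $j$. Formally, $\cF'_{l,t}$ consists of the sets whose sections $E^1,\dots,E^k$ lie in $\cF_{l,t}$ and satisfy $E^j=E^k$ whenever $d_j>l$. An $\cF'$-path is then a tuple of $\cF$-paths with $x^j\wedge d_j=x^k\wedge d_j$.

Given $x=x^k$, the lowest feasible $x^j$ is $x\wedge(d_j\vee\sigma)$, and $R$ permits it whenever it permits $x$. In state $0$,
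\[
V\big(x\wedge(d_j\vee\sigma)\big)=V(x\wedge d_j)+V(o)-V(o\wedge d_j).
\]
Thus the best gross payoff of $(\cF',u')$ given $x$ is $\Ex U(x)+c$, where $c$ does not depend on $x$. Her expected payment under $\Gamma$ is at least $p_k\Ex\Gamma(x)$. The linear case now yields
\[
\sup_x\Ex[U(x)-p_k\Gamma(x)]+c\ \ge\ W_\Gamma(\cF',u')\ \ge\ W_R(\cF',u')\ \ge\ W_R(\cF,u)+c.
\]
Apply this to $p_ku$, which has the same weights $p_j$, and divide by $p_k$. We obtain $\Delta(u)\ge0$.

\step{Step 6: Completing the proof of sufficiency.}
Steps 3 and 5 give $W_\Gamma=W_R$ on $\UU$ for every learning process. If $u\in\UU$, then $u-\lambda v\in\UU$ for small $\lambda>0$, because the slope of $g$ is bounded away from zero on the range of $v$. Lemma~\ref{lem:env} gives $\Pi_\Gamma=\Pi_R$. Hence $R$ is undominated.

\step{Step 7: Necessity.}
Suppose $N=\{\pi=0\}$ has positive probability and $\sigma=c_1(0)<\bar l$. Consider the date-$1$ history at level $\sigma$. By Lemma~\ref{lem:caps}(ii), $R$ forces $x_1=\sigma$. Let $\Gamma$ agree with $R$, except that the constant path $\bar l$ is free on $N$. This is a mechanism, since that path reveals $s$.

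Fix $(\cF,u)$. Let $E$ be an almost surely largest event that is contained in $N$ and belongs to the stopped $\sigma$-algebra $\cF_{\sigma,1}$. If $x$ has a finite payment, then $\{x_1>\sigma\}$ is such an event, so it lies in $E$. The agent's problem separates over $E$ and its complement. Off $E$ the two mechanisms permit the same paths, and on $E$ the state is $1$. Hence
\[
\Pi_\Gamma-\Pi_R=\Ex[V(\bar l,\dots,\bar l)-V(z);\,E]\ge0.
\]
The inequality is strict when $\cF$ discloses $s$ at the outset, since then $E=N$. \qed

\subsection*{Proof of Theorem~\ref{thm:unique}}

\step{Step 1: The induction for part (i).}
Every nonempty subset of $\cL$ has a maximum, and $\cL$ is countable. We may therefore use transfinite induction over deterministic histories, taking later dates first and, within a date, higher levels first.

Fix $h$ with date $t$ and level $l$, and assume the claim for its strict extensions. Write $R=R_h$ and $z=z^{t,l}$. By the definition of a policy, there are $a(s)$ and $b_{l'}(s)$ in $\mathbb R\cup\{+\infty\}$ such that, almost surely,
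\[
\Gamma_h=a+R\ \text{ on }\{x_t=l\},\qquad \Gamma_h=b_{l'}+R^{l'}\ \text{ on }\{x_t\ge l'\}\ \text{ for each }l'>l.
\]
Here $R^{l'}$ is the rolling limit from level $l'$ at date $t$. By condition (b), $\Gamma_h$ weakly dominates the mandate of $z$. There are no ties, so Lemma~\ref{lem:rare} shows that $\Gamma_h$ is safe. Let $E=\{c_t(l)>l\}$.

\step{Step 2: Off $E$, advancing is forbidden.}
Let $N$ be the set of $s\notin E$ for which some $b_{l'}$ is finite, and suppose $P(N)>0$. On $N$, let $y=\sup\{z^{t,l'}:b_{l'}<\infty\}$. These paths form a chain and have finite payments. Every path with a finite payment lies below $y$. Also $y\ge z$ and $y_t>l=z_t$.

Form a scenario by restricting $P$ to $N$, multiplying the mass of state $1$ by $\eta>0$, and disclosing $s$ and nothing else. Since $\pi>0$, we have $\int V(y)\,dQ<\int V(z)\,dQ$ for small $\eta$.

Let $g$ have slope $1$ on losses and slope $B$ on gains. Paths with integrable payments approximate $y$ in measure. So, as $B\to\infty$, the agent's value divided by $B$ tends to $\int_{\{\theta=1\}}V(y)\,dQ$. Since $\pi<1$, her nearly optimal paths converge to $y$ in measure. Thus $\Pi_{\Gamma_h}\to\int V(y)\,dQ$, which contradicts safety. Hence, off $E$, we have $\Gamma_h=a+R$ with $a$ finite.

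\step{Step 3: On $E$, payments are flat.}
Let $l<l'\le c_t(l)$. By Lemma~\ref{lem:caps}(ii), $R^{l'}=R$ on $\{x_t\ge l'\}$, so $b_{l'}=\Gamma_h(z)$. Call this common value $b$. Then, on $E$, we have $\Gamma_h=b+R$ for all paths with $x_t>l$.

Restrict $P$ to $E\cap\{\theta=1\}$, disclose $s$, and take $u=\eta v$. Every path with a finite payment lies below $z$, so safety forces nearly optimal paths to converge to $z$. By lower semicontinuity and Fatou's lemma, $z$ is optimal. Letting $\eta\downarrow0$ and using $\pi<1$, we find that $b$ is finite and $b\le a$ almost surely on $E$.

Put $w=a-b$ on $E$ and $w=0$ elsewhere. Up to a function of $s$, we have shown that
\[
\Gamma_h=R+w\,1_{\{x_t=l\}},\qquad w\in[0,\infty].
\]
By Lemma~\ref{lem:R}(ii), $R$ weakly dominates $\Gamma_h$. Suppose $P(w>0)>0$. Disclose $(\theta,s)$ and take $u=\eta v$. Under $R$ the agent takes the principal's best permitted path. Under $\Gamma_h$ she advances on $\{\theta=0,\ w>\eta M\}$, which has positive probability for small $\eta$. So $R$ dominates $\Gamma_h$, contrary to (a). Therefore $w=0$, which completes the induction and proves (i).

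\step{Step 4: The policy for part (ii).}
Rescale so that $\bar l=1$, and let $m$ be the limit of a strictly increasing sequence in $\cL$. Let $T=1$ and $P(\theta=1)\in(\frac12,1)$, with no public news. Set
\[
v(1,l)=l,\qquad v(0,l)=-q(l),\qquad q(l)=l-l^2/2.
\]
From every level, the unique direct control solution is $1$. The rolling limit is therefore laissez-faire. Consider the policy that charges, at every history, the lower semicontinuous tax
\[
\phi(l)=l\,1_{\{l<m\}}.
\]
It is safe by \eqref{eq:key}, because $\phi\ge0=\phi(1)$. Its payoffs differ from those of laissez-faire. Indeed, suppose an agent with $u=\eta v$ and small $\eta$ learns $\theta$ at a level in $(0,m)$. In the bad state she stops there under laissez-faire, but continues to $m$ under $\phi$.

At levels $\sigma\ge m$ the policy is the rolling limit, which is undominated. Fix $\sigma<m$, and let $\psi$ weakly dominate $\phi$ at $\sigma$. By Lemma~\ref{lem:rare} it does so in every scenario. The scenario with $\theta=1$ shows, as in Step 3, that level $1$ minimizes $\psi$. Normalize so that $\psi\ge0=\psi(1)$, and put $k=\phi-\psi$. Then $k(1)=0$. It remains to show that $k$ vanishes on $\cL\cap[\sigma,1)$.

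\step{Step 5: The tax is undominated.}
Fix $r\in\cL\cap(\sigma,1)$ and $p>0$. Consider the scenario with mass $1$ on state $0$ and mass $p$ on state $1$, in which the agent learns nothing until $\theta$ is revealed at level $r$. A path is a pair $(l_0,l_1)$ of levels for the two states, with $l_0=l_1\le r$ or $l_0,l_1\ge r$. These pairs form a compact set. Let
\[
p^*=\frac{q(r)-q(\sigma)}{1-\sigma}\in(0,\,r-\sigma].
\]
Since $pl-q(l)$ is convex, the principal's best paths are exactly $(\sigma,\sigma)$ if $p<p^*$, exactly $(r,1)$ if $p>p^*$, and these two if $p=p^*$.

Let $\bar V$ be her best payoff, and let $\chi$ be $\phi$ or $\psi$. By compactness and lower semicontinuity, as $\lambda\to\infty$ the quantity $W_\chi(u+\lambda v)-\lambda\bar V$ tends to the maximum of $\int(U-\chi)\,dQ$ over her best paths. By Lemma~\ref{lem:env}, $\Delta=W_\psi-W_\phi$ is nondecreasing along $u+\lambda v$. So, for all $u\in\UU$,
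\begin{equation}\label{eq:tests}
\Delta(u)\le(1+p)k(\sigma)\ \text{ if }p<p^*,\qquad \Delta(u)\le k(r)\ \text{ if }p>p^*.
\end{equation}
Letting $u\to0$ gives $k(\sigma),k(r)\ge0$. In particular, $0\le\psi\le\phi$.

Next let $p<p^*$, and let $g$ have slope $\lambda$ on losses and a much larger slope on gains. Under either tax the agent reaches $r$, and goes on to $1$ in the good state. Hence
\[
\Delta(u)=\max_{l\ge r}[-\lambda q(l)-\psi(l)]-\max_{l\ge r}[-\lambda q(l)-\phi(l)],
\]
which tends to $k(r)$ as $\lambda\to\infty$. Applying \eqref{eq:tests} and letting $p\downarrow0$ gives
\begin{equation}\label{eq:mono}
0\le k(r)\le k(\sigma)\qquad\text{for all }r\in\cL\cap(\sigma,1).
\end{equation}

Finally, choose $r\in\cL\cap(\sigma,m)$, which exists by the choice of $m$, and take $p=p^*$. Both taxes are bounded, so values are continuous in $p$ and the bound $\Delta(u)\le k(r)$ still holds. Under $\phi$, the path $(\sigma,\sigma)$ pays $(1+p^*)\sigma\le r$, while $(r,1)$ pays $r$. So $W_\phi(\lambda v)-\lambda\bar V$ tends to $-(1+p^*)\phi(\sigma)$. Also $W_\psi(\lambda v)-\lambda\bar V\ge-(1+p^*)\psi(\sigma)$. Therefore
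\[
(1+p^*)\,k(\sigma)\le\lim_{\lambda\to\infty}\Delta(\lambda v)\le k(r)\le k(\sigma).
\]
Since $p^*>0$, we get $k(\sigma)=0$. By \eqref{eq:mono}, $\psi=\phi$. Thus $\phi$ is undominated at every history, and is time-consistent. \qed

\end{document}
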